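\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{problem}[dfn]{Problem}
\newtheorem{corollary}[dfn]{Corollary}

\newcommand{\SR}{\hat R^{k}}
\newcommand{\IR}{\hat R^{k}_{\mathrm{ind}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Induced cycles of given lengths in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced size-Ramsey number $\IR(H)$ is the least number of edges in a graph in which every $k$-coloring of the edges has a monochromatic induced copy of $H$. Brada\v{c}, Dragani\'c and Sudakov proved that $\IR(C_n)$ is at most $e^{O(k\log k)}n$ for long odd cycles and $O(k^{102})n$ for long even cycles, and left open whether $e^{O(k)}n$ edges suffice in the odd case.

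We answer this question and find the base of the exponential: for large odd $n$, both the induced and the ordinary size-Ramsey number of $C_n$ are $(4+o(1))^kn$. For large even $n$ we show that $\IR(C_n)=k^{2+o(1)}n$, and that the ordinary size-Ramsey number has order $(k^2\log k)n$. The main tool is a lemma on induced cycles through a given edge. The ordinary even case uses a version of the special-path lemma, which Jiang and Ma introduced to study cycle lengths in hypergraphs.
\end{abstract}

\section{Introduction}

A basic question of Ramsey theory is how sparse a graph can be if every coloring of its edges contains a monochromatic copy of a given graph $H$. Following Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, the {\it size-Ramsey number} $\SR(H)$ is the least number of edges in a graph $\Gamma$ such that every $k$-coloring of $E(\Gamma)$ has a monochromatic copy of $H$. If the copy must also be an induced subgraph of $\Gamma$, we obtain the {\it induced size-Ramsey number} $\IR(H)$. Clearly $\SR(H)\le \IR(H)$.

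Beck \cite{Beck} proved that the size-Ramsey number of the path $P_n$ is linear in $n$. In 1995, Haxell, Kohayakawa and \L uczak \cite{HKL} proved the much stronger statement that $\IR(C_n)\le c_kn$. Their proof uses the regularity lemma, so $c_k$ is of tower type. Later work has aimed at the true dependence on $k$. In what follows $n$ is always large in terms of $k$.

For ordinary copies of paths the answer is known. The upper bound below is due to Krivelevich, and the lower bound to Beke, Li and Sahasrabudhe.

\begin{theorem}{\rm (\cite{Kri,BLS})}\label{thm:paths}
For $k\ge 2$ and large $n$, we have $\SR(P_n)=\Theta(k^2\log k)\cdot n$.
\end{theorem}

For induced paths, Dragani\'c, Glock and Krivelevich \cite{DGK} proved $\IR(P_n)=O(k^3\log^4k)n$; see also \cite{DK}. For cycles, the first bounds on $\SR(C_n)$ that avoid regularity are due to Javadi, Khoeini, Omidi and Pokrovskiy \cite{JKOP}. Javadi and Miralaei \cite{JaM} then showed that $\SR(C_n)/n$ is polynomial in $k$ for even $n$, and lies between $e^{\Omega(k)}$ and $e^{O(k^2)}$ for odd $n$. The best upper bounds for cycles that we know of are the following.

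\begin{theorem}{\rm (Brada\v{c}, Dragani\'c and Sudakov \cite{BDS})}\label{thm:BDS}
For large even $n$, we have $\IR(C_n)=O(k^{102})n$. For large odd $n$, we have $\IR(C_n)\le e^{O(k\log k)}n$ and $\SR(C_n)\le e^{O(k)}n$.
\end{theorem}

This leaves two gaps.

\begin{problem}{\rm (see \cite{BDS})}\label{prob}
Is $\IR(C_n)\le e^{O(k)}n$ for large odd $n$? What is the correct power of $k$ for large even $n$?
\end{problem}

We settle both parts. In the odd case we also determine the base of the exponential, for induced and ordinary copies alike.

\begin{theorem}\label{thm:odd}
There is an absolute constant $C$ such that for every $k\ge 2$ and every sufficiently large odd $n$,
$$4^{k-2}(n-1)\le \SR(C_n)\le \IR(C_n)\le Ck^4\,4^k\,n.$$
\end{theorem}

\begin{theorem}\label{thm:even}
There is an absolute constant $C$ such that for every $k\ge 2$ and every sufficiently large even $n$,
$$\IR(C_n)\le C(k^2\log^4k)\,n.$$
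\end{theorem}

\noindent By Theorem \ref{thm:paths}, this is sharp up to a factor $O(\log^3k)$. It also lowers the power of $k$ for induced paths from $3$ to $2$. For ordinary copies we can remove the extra logarithms.

\begin{theorem}\label{thm:ordinary}
For every $k\ge 2$ and every sufficiently large even $n$, we have $\SR(C_n)=\Theta(k^2\log k)\cdot n$.
\end{theorem}

Our method for Theorem \ref{thm:ordinary} comes from the work of Jiang and Ma \cite{JM} on Berge cycles of consecutive lengths, which rests on the following lemma.

\begin{lemma}{\rm (Jiang and Ma \cite{JM})}\label{lem:JM}
Suppose that the edges of a connected graph are colored with $1$ and $2$, that both colors occur, and that color $1$ has average degree at least $t+1$. Then some path of length at least $t$ begins with an edge of color $2$ and continues in color $1$.
\end{lemma}

The point of this {\it special-path lemma} is that one special edge is enough. Connectivity leads from that edge to a dense part of the graph, and the dense part supplies the length. Jiang and Ma call an edge special when its vertices lie in different branches of a breadth-first search tree, and they close the path through the tree. In a sparse random graph this argument produces cycles of linear length, and Theorem \ref{thm:ordinary} follows quickly. Its proof is also close to the arguments of Verstra\"ete \cite{V00} and Krivelevich \cite{Kri}.

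For Theorem \ref{thm:odd} a similar role is played by a special edge inside one side of a maximum cut. Tree paths may have chords, so we instead grow both ends of the special edge by non-backtracking random walks, first into a dense part and then inside it. The difficulty is that a long induced path forbids many vertices, and its ends may become trapped. We overcome this by steering the ends into a decreasing sequence of expanders, each of which is chosen one round before the ends enter it. The result, Lemma \ref{lem:main}, is the main new ingredient of the paper. Random walks were applied to size-Ramsey numbers earlier by Pak \cite{Pak}.

Section 2 constructs the host graph and collects some lemmas. Section 3 proves Theorem \ref{thm:ordinary}. Section 4 proves Lemma \ref{lem:main}, and Section 5 deduces Theorems \ref{thm:odd} and \ref{thm:even}. Section 6 lists some open problems. We do not optimize absolute constants.

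\section{Preliminaries}

\subsection{Notation and the host graph}

Logarithms are to base $2$. For a graph $F$ we write $v(F)$ and $e(F)$ for its numbers of vertices and edges. For disjoint $S,T\subseteq V(F)$, let $e_F(S)$ count the edges inside $S$, let $e_F(S,T)$ count the edges between $S$ and $T$, and let $\vol_F(S)$ be the sum of the degrees in $S$. The length of a path is its number of edges.

Throughout, $d\ge 2^{11}$ is a fixed integer, $N$ is sufficiently large in terms of $d$, and $o(1)$ refers to $N\to\infty$. We set
$$p=\frac dN,\qquad \sigma=\lceil\log d\rceil+6,\qquad D=40\sigma,\qquad K=50\sigma^2,\qquad \eps=\frac1{20d^4},$$
$$r=\left\lfloor\frac{\log N}{20\log d}\right\rfloor,\qquad \ell=\lceil\log^2N\rceil,\qquad L=\ell^2 .$$
Note that $d\ge 64\sigma$ and $L^22^{-r}=o(1)$.

\begin{lemma}\label{lem:host}
There is a graph $\Gamma$ on $N$ vertices such that
\begin{itemize}
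\item[(a)] $e_\Gamma(S)<4p|S|^2+\sigma|S|$ for every nonempty set $S$;
\item[(b)] $e_\Gamma(S)\ge p|S|^2/8$ whenever $|S|\ge 64\sigma/p$;
\item[(c)] $\Gamma$ has girth greater than $10r$ and maximum degree at most $\log N$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $G(N,p)$. Let $|S|=s$ and $m=4ps^2+\sigma s$. The probability that $S$ spans at least $m$ edges is at most $q^m$, where $q=eps^2/(2m)\le\min\{1/2,ps\}$. So the probability that (a) fails for some set of size $s$ is at most
$$(eN/s)^s(ps)^s2^{-(\sigma-1)s}\le 10^{-s}.$$
If $s\ge 64\sigma/p$, then by Chernoff's inequality the probability that some $s$-set spans fewer than $ps^2/6$ edges is at most $(ed)^se^{-ps^2/24}\le 10^{-s}$. The expected number of cycles of length at most $10r$ is at most $d^{10r}\le\sqrt N$, so with probability at least $9/10$ there are at most $10\sqrt N$ of them. The maximum degree is at most $\log N$ with probability $1-o(1)$.

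Take a graph with all these properties and delete an edge from each cycle of length at most $10r$. Since $10\sqrt N\le ps^2/24$ for $s\ge 64\sigma/p$, the resulting graph satisfies (b).
\end{proof}

We fix such a graph $\Gamma$. By (a) and (b) we have $dN/8\le e(\Gamma)\le 5dN$. By (a), every nonempty subgraph $F\subseteq\Gamma$ satisfies
\begin{equation}\label{eq:large}
e(F)\ge 5\sigma\, v(F)\quad\Longrightarrow\quad v(F)>\sigma/p\ge N/d.
\end{equation}
For $X\subseteq V(\Gamma)$, let $\overline X$ consist of $X$ and all its neighbors in $\Gamma$. The word {\it induced} always refers to $\Gamma$.

An {\it expander} is a nonempty bipartite subgraph $F\subseteq\Gamma$ with minimum degree at least $3$ such that every partition $(S,T)$ of $V(F)$ satisfies
$$e_F(S,T)\ge\eps\min\{\vol_F(S),\vol_F(T)\}.$$

\subsection{Some lemmas on subgraphs of the host}

The first lemma splits a color class into well connected pieces and a sparse remainder.

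\begin{lemma}\label{lem:pieces}
Every $H\subseteq\Gamma$ contains a possibly empty family of vertex-disjoint subgraphs, called pieces, with the following properties.
\begin{itemize}
\item[(i)] Each piece has a spanning expander with minimum degree at least $K$.
\item[(ii)] After discarding at most $N/d^2$ edges, the edges of $H$ that lie in no piece can be oriented so that all out-degrees are less than $2K$ and the vertices of the pieces have out-degree $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $H$ and with the partition of $V(\Gamma)$ into one part. Perform the following operations for as long as possible. If a vertex has current degree less than $2K$, orient its remaining edges away from it and delete it. If the undeleted vertices of a part can be split into sets $S,T$ of size at least $N/d$ with fewer than $N/d^3$ edges between them, discard these edges, and divide the part into one part containing $S$ and one containing $T$.

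Every part has at least $N/d$ vertices, counting deleted ones. So the second operation occurs at most $d$ times. The pieces are the nonempty graphs that remain inside the parts, and (ii) follows.

Let $G$ be a piece and let $(S,T)$ be a partition of $V(G)$ with $|S|\le|T|$. If $|S|<N/d$, then $e_G(S)\le 2\sigma|S|$ by Lemma \ref{lem:host}(a), while $\vol_G(S)\ge 2K|S|$. Hence $e_G(S,T)\ge\vol_G(S)/2$. Otherwise $e_G(S,T)\ge N/d^3\ge 2\eps\,\vol_G(S)$.

Let $F$ be a spanning bipartite subgraph of $G$ with the most edges. Moving all vertices of $S$ to the opposite side cannot increase the number of edges, so $e_F(S,T)\ge e_G(S,T)/2$ for every partition $(S,T)$. Thus $F$ is an expander with minimum degree at least $K$.
\end{proof}

The next lemma uses the nested matchings of Pyber \cite{Pyb}.

\begin{lemma}\label{lem:regular}
Every nonempty bipartite subgraph of $\Gamma$ with minimum degree at least $K$ has a nonempty subgraph $J$ with maximum degree at most $D$ and $e(J)\ge 10\sigma\,v(J)$.
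\end{lemma}

\begin{proof}
Let $A_0$ be the larger side. For $i=1,\dots,D\sigma$, choose a minimal nonempty set $A_i\subseteq A_{i-1}$ whose neighborhood $B_i$ in the current graph satisfies $|B_i|\le|A_i|$. By minimality and Hall's theorem, there is a perfect matching $M_i$ between $A_i$ and $B_i$. Delete its edges and continue.

At step $i$ each vertex of $A_i$ has at least $K-D\sigma\ge 10\sigma$ neighbors in $B_i$. So \eqref{eq:large} gives $N/d\le 2|A_i|\le N$. Divide the steps into $\sigma$ blocks of $D$ consecutive steps. Since $2^\sigma>d$, in some block the last set $A_i$ is at least half as large as the first. The vertex sets of the matchings are nested, so the union $J$ of the matchings in this block has $e(J)\ge Dv(J)/4$.
\end{proof}

We will extract expanders many times, so we need to do it without loss. As in the work of Koml\'os and Szemer\'edi \cite{KS}, we maximize a perturbed density. For a nonempty graph $F\subseteq\Gamma$, let
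$$\Phi(F)=\frac{e(F)}{v(F)}-\frac{v(F)}N .$$
A {\it core} of a graph is a nonempty subgraph that maximizes $\Phi$.

\begin{lemma}\label{lem:core}
Let $G\subseteq\Gamma$ be bipartite, with maximum degree at most $D$ and $\Phi(G)\ge 5\sigma$. Then every core $F$ of $G$ is an expander with $\Phi(F)\ge\Phi(G)$ and $v(F)>\sigma/p$.
\end{lemma}

\begin{proof}
Write $\phi=\Phi(F)\ge\Phi(G)$. The bound on $v(F)$ follows from \eqref{eq:large}. Every $S\subseteq V(F)$ satisfies $e_F(S)\le\phi|S|+|S|^2/N$, with equality for $S=V(F)$. Taking $S$ to omit one vertex shows that all degrees are at least $\phi\ge 3$. For a partition $(S,T)$ with $|S|\le|T|$ we get
$$e_F(S,T)\ge\frac{2|S||T|}N\ge\frac{|S|}d\ge\frac{\vol_F(S)}{dD}\ge\eps\,\vol_F(S).\qedhere$$
\end{proof}

We also note that if $F$ has maximum degree at most $D$ and $D|Y\cap V(F)|<e(F)$, then
\begin{equation}\label{eq:delete}
\Phi(F-Y)\ge\Phi(F)-D\cdot\frac{|Y\cap V(F)|}{v(F)}.
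\end{equation}

\subsection{Non-backtracking walks}

A walk is {\it non-backtracking} if it never uses the same edge twice in a row. A {\it random walk} in an expander $F$ will always mean a non-backtracking one: each step follows a uniformly random edge of $F$ at the current vertex, other than the edge just used. Every step therefore has probability at most $1/2$.

For regular graphs the mixing of these walks was determined in \cite{ABLS}. We need only a crude bound, but for irregular graphs.

\begin{lemma}\label{lem:mix}
Let $F$ be an expander and let $j\ge\ell$. Given the current step of a random walk in $F$, the probability that it uses a specified edge exactly $j$ steps later lies between $\frac1{2e(F)}$ and $\frac3{2e(F)}$.
\end{lemma}

\begin{proof}
Let $A,B$ be the sides of $F$. On $\mathbb R^{E(F)}$, let $T_A$ be the transition matrix that replaces an edge by a random different edge with the same end in $A$. Let $\Pi_A$ be the orthogonal projection that averages over all edges with the same end in $A$. Define $T_B$ and $\Pi_B$ in the same way. The walk applies $T_A$ and $T_B$ alternately.

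On the edges at a vertex of $A$ of degree $t\ge 3$, we have $T_A=\Pi_A-\frac1{t-1}(I-\Pi_A)$. Hence $T_A=S_A(I+\Pi_A)/2$, where $S_A$ is symmetric, commutes with $\Pi_A$, fixes the constant vectors and has norm at most $1$. The same holds for $B$.

Restrict all these operators to the vectors with sum zero. Then $\|\Pi_A\Pi_B\|$ is the second singular value of the normalized biadjacency matrix of $F$, which is the second eigenvalue of the simple random walk on $F$. By the Cheeger inequality \cite{SJ}, it is at most $1-\eps^2/2$. So
$$\|T_AT_B\|\le\tfrac14\|(I+\Pi_A)(I+\Pi_B)\|\le 1-\eps^2/8,$$
and likewise for $T_BT_A$. The probability in question thus differs from $1/e(F)$ by at most $(1-\eps^2/8)^{\lfloor j/2\rfloor}\le N^{-2}$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $a\le b$ and $a+b\le 5r$, and let $y\in V(\Gamma)$. Given any initial part of a random walk in an expander, the probability that $b$ steps later it is within distance $a$ of $y$ in $\Gamma$ is at most $2^{a-b}$.
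\end{lemma}

\begin{proof}
Suppose that two such continuations agree in exactly their first $c$ steps. Their ends are joined by a non-backtracking walk of length $2(b-c)$, and also by a path of length at most $2a$. If $b-c>a$ these are different, so $\Gamma$ has a cycle of length at most $2a+2b\le 10r$, which is impossible. Hence all such continuations share their first $b-a$ steps.
\end{proof}

\section{Even cycles in sparse graphs}

In this section we prove Theorem \ref{thm:ordinary}. We first show that inside $\Gamma$ the special path can be taken to have linear length.

\begin{lemma}\label{lem:special}
Let $F\subseteq\Gamma$ be connected with $e(F)\ge 60\sigma\,v(F)$. Color its vertices red and blue, using both colors. Then $F$ has a path $x_0x_1\dots x_t$ with $t\ge\sigma/(2p)$ on which either the colors alternate, or $x_1,\dots,x_t$ all have the color opposite to that of $x_0$.
\end{lemma}

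\begin{proof}
At least half of the edges are of one kind: either their ends have equal colors, or their ends have different colors. These edges contain a graph $G$ with minimum degree at least $30\sigma$. Let $Q$ be a longest path in $G$. By P\'osa's lemma \cite{Posa}, there is a nonempty set $S$ such that $S$ and its neighbors in $G$ form a set $T\subseteq V(Q)$ with $|T|\le 3|S|$. Then $e_G(T)\ge 15\sigma|S|\ge 5\sigma|T|$, so $v(Q)>\sigma/p$ by \eqref{eq:large}.

If the colors alternate on $Q$, we are done. Otherwise all vertices of $Q$ have the same color, say red. Take a shortest path in $F$ from the set of blue vertices to $Q$. Only its first vertex is blue. Continue it along the longer part of $Q$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:ordinary}.}
The lower bound follows from Theorem \ref{thm:paths}. For the upper bound take $d=\lceil Ck\log k\rceil$, where the absolute constant $C$ is so large that $d\ge 4800k\sigma$. Let $N=\lceil 2(n+1)d/\sigma\rceil$. Then $\sigma/(2p)\ge n+1$ and $e(\Gamma)\le 5dN=O(k^2\log k)n$.

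In any $k$-coloring of $E(\Gamma)$ some color has at least $dN/(8k)$ edges. It contains a bipartite graph $H$ with minimum degree at least $d/(16k)\ge 300\sigma$. Take a breadth-first search tree in $H$, with levels $V_0,V_1,\dots$, and let $i$ be least with $|V_{i+1}|\le 2|V_i|$. Then $1\le i\le\log N$ and $|V_{i-1}|\le|V_i|$. The graphs $H[V_{i-1}\cup V_i]$ and $H[V_i\cup V_{i+1}]$ have at least $300\sigma|V_i|$ edges in total, and their orders sum to at most $5|V_i|$. So for some $j\le i$, a component $F$ of $H[V_j\cup V_{j+1}]$ satisfies $e(F)\ge 60\sigma\,v(F)$.

Let $w$ be the closest common ancestor of $V(F)$. Since $F$ is not a star, $w\in V_{j-h}$ for some $h\ge 1$, and at least two children of $w$ have descendants in $F$. Color the subtree of one such child red and the other descendants of $w$ blue. Take the path given by Lemma \ref{lem:special}. If its colors alternate, remove its first vertex if necessary, so that it starts in $V_{j+1}$. In both cases, all its later vertices in $V_j$ have the color opposite to that of its first vertex.

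If the path starts in $V_{j+1}$, add the parent of its first vertex at the front. This parent has the color of its child, so it is not already on the path. We now have a path $y_0y_1\dots y_n$ in $H[V_j\cup V_{j+1}]$ such that $y_0\in V_j$, and $y_2,y_4,\dots$ have the color opposite to that of $y_0$. For $s=n-2h\ge 2$, the tree path from $y_0$ to $y_s$ passes through $w$, has length $2h$, and has no interior vertex in $V_j\cup V_{j+1}$. Together with $y_0\dots y_s$ it forms a monochromatic $C_n$. \qed

\section{Induced cycles through a given edge}

We now prove our main lemma, whose statement resembles Lemma \ref{lem:JM}. Here $uv$ is the special edge, and $F_0$ plays the role of color $1$.

\begin{lemma}\label{lem:main}{\bf (The induced special-cycle lemma)}
Let $F_0$ be an expander with minimum degree at least $K$, and let $uv$ be an edge of $\Gamma$ with $u,v\in V(F_0)$. Let $4L\le n\le 10^{-5}/p$, where $n$ is odd if $u,v$ lie on the same side of $F_0$ and even otherwise. Then $\Gamma$ has an induced cycle of length $n$ that consists of $uv$ and a path in $F_0$.
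\end{lemma}

We grow the cycle in rounds. The current expander avoids the neighbors of the old part of the path, while the recent part is avoided by chance. A {\it state} is a triple $(P,X,F)$ such that
\begin{itemize}
\item[(S1)] $P$ is an induced path with at least one edge, and $X\subseteq V(P)$ is a set of at most $2L$ vertices containing both ends;
\item[(S2)] $F$ is an expander that contains both ends of $P$ and is disjoint from $\overline{V(P)\setminus X}$;
\item[(S3)] if $x\in X$ is within distance $2r$ of an end of $P$ in $\Gamma$, then it is within distance $2r$ of that end along $P$.
\end{itemize}
The {\it random $(a,b)$-extension} of a state is obtained by attaching to the two ends of $P$ independent random walks in $F$, of lengths $a$ and $b$. In each of them the end edge of $P$ counts as the edge just used. Thus the whole extension is a non-backtracking walk in $\Gamma$.

\begin{lemma}\label{lem:extend}
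Let $\ell\le a,b\le 3L$. Let $P'$ be the random $(a,b)$-extension of a state $(P,X,F)$, and let $X'$ be the set of its new vertices. With probability $1-O(L^22^{-r})=1-o(1)$, the walk $P'$ is an induced path and $(P',X')$ satisfies {\rm (S3)}.
\end{lemma}

\begin{proof}
Call two positions of $P'$ {\it close} if they are at most $5r$ steps apart. By the girth condition, the distance in $\Gamma$ between the vertices at close positions equals their distance along $P'$. So close positions violate neither conclusion. By (S2), no new vertex equals or is adjacent to a vertex of $V(P)\setminus X$. There remain $O(L^2)$ pairs of positions that are not close and whose vertices $x,y$ lie in $X\cup X'$.

The {\it depth} of a new position is its step number in its random walk, and positions of $P$ have depth $0$. Assume that $x$ is at least as deep as $y$. Since $P$ is induced, we may assume that $x$ is new.

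Suppose first that $x$ has depth less than $r$, and that $x,y$ are equal or adjacent. Let $x^*$ be the end of $P$ from which $x$ was reached. Define $y^*$ in the same way if $y$ is new, and let $y^*=y$ otherwise. Then $x^*$ and $y^*$ are within distance $2r$ in $\Gamma$, hence also along $P$ by (S3). So $x$ and $y$ are close, a contradiction.

If $x$ has depth at least $r$, expose the other random walk, and the walk containing $x$ up to $r$ steps before $x$. This determines $y$. By Lemma \ref{lem:hit}, the probability that $x,y$ are equal or adjacent is at most $2^{1-r}$. If $x$ is an end of $P'$, we may instead stop $3r$ steps before $x$. Then Lemma \ref{lem:hit} shows that $x$ is within distance $2r$ of $y$ with probability at most $2^{-r}$. A union bound completes the proof.
\end{proof}

The next lemma moves both ends into a prescribed smaller expander, while forbidding only a small proportion of its vertices.

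\begin{lemma}\label{lem:round}
Let $(P,X,F)$ be a state, and let $F'\subseteq F-\overline X$ be an expander with $v(F')>\sigma/p$. Then $P$ can be extended by $L$ edges of $F$ at each end to a path $P'$, with set of new vertices $X'$, so that $(P',X',F')$ is a state. If $F$ has maximum degree at most $D$ and $e(F)\ge 5\sigma\,v(F)$, then we can also ensure that
\begin{equation}\label{eq:cost}
|\overline{X'}\cap V(F')|\le 7000\,p\cdot 2L\cdot v(F').
\end{equation}
\end{lemma}

\begin{proof}
Take the random $(L,L)$-extension, and let $\mathcal E$ be the event that both walks finish with an edge of $F'$. We have $e(F')\ge N/d$ and $e(F)\le 5dN$. So Lemma \ref{lem:mix} gives $\Pr(\mathcal E)\ge(10d^2)^{-2}$, which does not depend on $N$. Hence, conditioned on $\mathcal E$, the conclusion of Lemma \ref{lem:extend} still holds with probability $1-o(1)$. When it does, $(P',X',F')$ is a state, because $F'$ is disjoint from $\overline{V(P)}$.

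Now assume the additional hypotheses. Write $s=v(F)$ and $s'=v(F')$, and let $c(x)=|\overline{\{x\}}\cap V(F')|$. Partition $V(F)$ into at most $2s/s'$ sets $Y$ of size at most $s'$. By Lemma \ref{lem:host}(a) and $\sigma<ps'$, each of them satisfies $2e_\Gamma(Y\cup V(F'))\le 36p(s')^2$. Therefore
$$\sum_{x\in V(F)}c(x)\le s'+72pss'\le 73pss'.$$

Let $x_i$ be the vertex at step $i$ of one of the walks, where $\ell<i\le L-\ell$. By Lemma \ref{lem:mix}, every $x\in V(F)$ satisfies
$$\Pr(x_i=x)\le\frac{3D}{2e(F)}\le\frac{12}s.$$
At least $\ell$ steps remain, so by the same lemma, conditioning on $\mathcal E$ increases this probability by a factor of at most $3$. Thus
$$\mathbb E\bigl(c(x_i)\mid\mathcal E\bigr)\le 36\cdot 73\,ps'\le 3000\,ps'.$$
By Markov's inequality, with conditional probability at least $1/2$ the sum of $c$ over these positions of both walks is at most $6000\,ps'\cdot 2L$. The other $4\ell$ new vertices contribute at most $4\ell(\log N+1)=o(L)$, and $ps'\ge 1$. So \eqref{eq:cost} holds with conditional probability at least $1/2$, and some outcome has all the required properties.
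\end{proof}

Finally, a state can be closed into a cycle of exactly the desired length.

\begin{lemma}\label{lem:close}
Let $(P,X,F)$ be a state and let $L\le M\le 3L$, where $M$ is even if the ends of $P$ lie on the same side of $F$ and odd otherwise. Then some path of length $M$ in $F$ forms an induced cycle with $P$.
\end{lemma}

\begin{proof}
Consider the non-backtracking walks $z_0z_1\dots z_M$ in $F$ from one end of $P$ to the other, in which $z_1$ and $z_{M-1}$ are not the neighbors on $P$ of $z_0$ and $z_M$, respectively. Give such a walk the weight
$$\prod_{0<i<M}\frac1{\deg_F(z_i)-1}.$$

Let $a,b\ge\ell$ with $a+b=M-\ell$, and fix the segments $z_0\dots z_a$ and $z_{M-b}\dots z_M$. The product of the factors with $i<a$ or $i>M-b$ is proportional to the probability of these two segments in the random $(a,b)$-extension. The product of the other factors, summed over all completions, is the probability that a random walk which has just used $z_{a-1}z_a$ uses $z_{M-b}z_{M-b+1}$ exactly $\ell+1$ steps later. (The parity assumption ensures that the direction is correct.) By Lemma \ref{lem:mix}, this probability lies between $\frac1{2e(F)}$ and $\frac3{2e(F)}$.

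In particular such walks exist. Choose one with probability proportional to its weight. Any event that concerns the two segments then has at most three times the probability that it has in the random $(a,b)$-extension. By Lemma \ref{lem:extend}, the two segments and $P$ form an induced path with probability $1-o(1)$.

So we can choose a walk for which this holds for each $a\in\{\ell,2\ell,3\ell\}$. The three sets of omitted positions are disjoint. Hence any two positions of the closed walk appear together in one of the three induced paths. It follows that the closed walk is an induced cycle.
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem:main}.}
Let $P_0=uv$ and $X_0=\{u,v\}$. Then $(P_0,X_0,F_0)$ is a state. Choose $q\ge 1$ such that $M=n-1-2qL$ lies in $[L,3L)$. For $1\le j\le q$ we construct a state $(P_j,X_j,F_j)$, where $P_j$ consists of $uv$ and $jL$ edges of $F_0$ on each side of it. The graph $F_j\subseteq F_0$ will have maximum degree at most $D$ and $\Phi(F_j)\ge 5\sigma$, and it will satisfy
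\begin{equation}\label{eq:reserve}
\Phi(F_j-\overline{X_j})\ge 9\sigma-7000\,Dp\cdot 2L(j-1).
\end{equation}
Since $2Lq\le n\le 10^{-5}/p$, the right side is always at least $9\sigma-2.8\sigma>5\sigma$.

The first round leads from the special edge to a dense part. Take $J\subseteq F_0$ from Lemma \ref{lem:regular}. Then $\Phi(J)\ge 10\sigma-1$, and $v(J)\ge N/d$ by \eqref{eq:large}. Let $F_1$ be a core of $J-\overline{X_0}$. By \eqref{eq:delete} and Lemma \ref{lem:core}, it is an expander with $\Phi(F_1)\ge 10\sigma-1-o(1)$ and $v(F_1)>\sigma/p$. The first part of Lemma \ref{lem:round} gives a state $(P_1,X_1,F_1)$. As $|\overline{X_1}|\le 2L(\log N+1)=o(N)$, inequality \eqref{eq:delete} gives \eqref{eq:reserve} for $j=1$.

The later rounds supply the length. Given the state with index $j<q$, let $F_{j+1}$ be a core of $F_j-\overline{X_j}$. By \eqref{eq:reserve} and Lemma \ref{lem:core}, it is an expander with $\Phi(F_{j+1})\ge\Phi(F_j-\overline{X_j})$ and $v(F_{j+1})>\sigma/p$. Lemma \ref{lem:round} gives a state $(P_{j+1},X_{j+1},F_{j+1})$ that satisfies \eqref{eq:cost}. Now \eqref{eq:delete} yields \eqref{eq:reserve} for $j+1$.

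The ends of $P_q$ lie on the same side of $F_q$ exactly when $u,v$ lie on the same side of $F_0$, that is, exactly when $M$ is even. So Lemma \ref{lem:close} completes $P_q$ to an induced cycle of length $n$. \qed

\section{The proofs of Theorems \ref{thm:odd} and \ref{thm:even}}

We prove a stronger statement, in which one color contains a whole interval of cycle lengths. The last step assigns to each vertex a subcube of $\{0,1\}^k$. This idea comes from the work of \L uczak, Simonovits and Skokan \cite{LSS} and of Jenssen and Skokan \cite{JS} on Ramsey numbers of odd cycles.

\begin{theorem}\label{thm:interval}
Let the edges of $\Gamma$ be colored with $k$ colors.
\begin{itemize}
\item[(i)] If $d>24Kk$, then one color contains induced cycles of all even lengths in $[4L,10^{-5}/p]$.
\item[(ii)] If $d>64K2^k$, then one color contains induced cycles of all lengths in $[4L,10^{-5}/p]$.
\end{itemize}
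\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:pieces} to each color class. Let $G$ be a piece with spanning expander $F_0$. Lemma \ref{lem:main}, applied to an edge of $F_0$, shows that $G$ contains induced cycles of all even lengths in the interval. If $G$ is not bipartite, then it has an edge inside one side of $F_0$, and the lemma gives all the odd lengths too.

A color class with no piece has at most $2KN+N/d^2\le 3KN$ edges. Since $e(\Gamma)\ge dN/8$, this proves (i).

For (ii), suppose that all pieces are bipartite. Let $U_i$ be the set of vertices in pieces of color $i$, and let $f_i:U_i\to\{0,1\}$ be a proper coloring of these pieces. Let $W_j$ be the set of vertices that lie outside exactly $j$ of the sets $U_1,\dots,U_k$. For $z\in\{0,1\}^k$, consider the set
$$S=\{x\in W_j:\ f_i(x)=z_i\text{ for all $i$ with }x\in U_i\}.$$
By averaging, we can choose $z$ so that $|S|\ge 2^{j-k}|W_j|$.

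No edge of a piece lies inside $S$. So every edge inside $S$ was discarded or oriented in Lemma \ref{lem:pieces}. Each vertex of $S$ has positive out-degree in at most $j$ colors. Since $k\le d$, we get
$$e_\Gamma(S)\le kN/d^2+2Kj|S|\le 1/p+2Kj|S|.$$
If $p|S|\ge 64\sigma$, then Lemma \ref{lem:host}(b) gives $p|S|\le 8(1+2Kj)$. In either case $p|S|\le 16K(j+1)$. Therefore
$$d=p\sum_{j=0}^k|W_j|\le 16K2^k\sum_{j\ge0}(j+1)2^{-j}=64K2^k,$$
a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:even}.}
Take $d=\lceil C_0k\log^2k\rceil$. Then $K=O((\log C_0+\log k)^2)$, so $d>24Kk$ for a large absolute constant $C_0$. Let $N=10^5dn$. Then $10^{-5}/p=n$, and $n\ge 4L$ for large $n$. By Theorem \ref{thm:interval}(i),
$$\IR(C_n)\le e(\Gamma)\le 5\cdot10^5d^2n=O(k^2\log^4k)\,n.$$
This proves the theorem. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:odd}.}
For the upper bound take $d=C_0k^22^k$ and $N=10^5dn$. Then $K=O((\log C_0+k)^2)$, so $d>64K2^k$ for a large absolute integer $C_0$. By Theorem \ref{thm:interval}(ii), we have $\IR(C_n)\le 5\cdot10^5d^2n=O(k^44^k)n$.

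For the lower bound we combine a degree split with the coloring of Bondy and Erd\H{o}s \cite{BE}. Let $G$ be any graph with at most $4^{k-2}(n-1)$ edges, and let $U$ be its set of vertices of degree at least $2^{k-1}$. Then $|U|\le 2^{k-2}(n-1)$.

Divide $U$ into $2^{k-2}$ groups of at most $n-1$ vertices, labeled by the binary strings of length $k-2$. Give color $k-1$ to the edges inside groups. Color each edge between groups by the first coordinate in which their labels differ. The graph $G-U$ has maximum degree less than $2^{k-1}$, so it has a proper vertex coloring by binary strings of length $k-1$. Color each of its edges by the first coordinate in which the strings of its ends differ. Give color $k$ to all edges between $U$ and $V(G)\setminus U$.

Every monochromatic component is bipartite or has fewer than $n$ vertices. Hence there is no monochromatic $C_n$. \qed

\medskip

An induced cycle of length $n+1$ or $n+2$ contains an induced $n$-vertex path. So Theorems \ref{thm:paths} and \ref{thm:even} give the following.

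\begin{corollary}
For $k\ge2$ and large $n$, we have
$$\Omega(k^2\log k)\cdot n\le\IR(P_n)\le O(k^2\log^4k)\cdot n.$$
\end{corollary}

\section{Future work}

\subsection{The remaining lower-order factors}

Theorem \ref{thm:odd} leaves a factor $k^4$ undetermined, and Theorem \ref{thm:even} leaves a factor $\log^3k$. In particular, we do not know whether requiring an induced copy costs more than an absolute constant factor.

\begin{problem}
Is $\IR(C_n)=O(k^2\log k)n$ for large even $n$? Is $\SR(C_n)=O(4^k)n$ for large odd $n$?
\end{problem}

\subsection{Shorter cycles and subdivisions}

The proof of Lemma \ref{lem:main} needs $n$ to be large in terms of $k$, both for the girth of the host and for the mixing of the walks. It would be interesting to know how small $n$ can be in Theorems \ref{thm:odd} and \ref{thm:even}.

Our construction has only two growing ends. To embed long subdivisions of large bounded-degree graphs, one would have to keep many ends available at once. We do not know whether this can be done with the same dependence on $k$.

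\end{document}
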